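\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\mathbb{Q}}
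\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unu}{{\underline{\nu}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\mot}{\mathsf{mot}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator{\tfib}{\mathsf{tfib}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\title{De Rham epsilon factors for families of $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct de Rham epsilon factors for perfect complexes of relative $D$-modules on a smooth scheme $X$ of any dimension over an arbitrary base. The base may be singular, non-reduced and of any characteristic. A collection of closed $1$-forms on a covering of $X\setminus Z$ gives a morphism of spectra to the $K$-theory of $D$-modules supported on $Z$. It commutes with base change and proper direct images, and satisfies a product formula. This extends constructions of Patel and Groechenig, in which the variety and the module are defined over a field. We use an exponential twist in place of a good filtration, and thereby also weaken the condition on the singular support. In characteristic zero the epsilon factor is a crystal in the forms, already on the level of spectra. Counterexamples in characteristic $2$ show that our hypotheses on the forms cannot be dropped in this generality.
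\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a holonomic $D$-module on a smooth proper curve $X$ over a field $k$ of characteristic $0$. A non-zero rational $1$-form $\nu$ determines graded lines $\varepsilon_{\nu,x}(M)$, indexed by the closed points and almost all trivial, and an isomorphism
\[
\det R\Gamma_{dR}(X,M)\simeq\bigotimes_x\varepsilon_{\nu,x}(M).
\]
This de Rham analogue of Laumon's product formula \cite{Lau} is due to Deligne and to Beilinson--Bloch--Esnault \cite{BBE}. The theory of \cite{BBE} is relative. The curve, the connection and the form may all move over a base, and nilpotent directions in the base give rise to the epsilon connection.

Patel \cite{Pat} extended the construction to varieties of any dimension over $k$, replacing lines by points of $K$-theory spectra. His factor is supported where one given form is singular or meets the singular support, which is usually along a divisor. Groechenig used several forms to shrink this support, and allowed the forms to vary.

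\begin{theorem}[{Groechenig \cite[Theorem 1.2]{Gr1}}]\label{thm:gr}
Let $X$ be a smooth $k$-variety, $A$ a commutative $k$-algebra, $X\setminus Z=\bigcup_{i=1}^mU_i$ an open covering, and $\nu_i$ a relative $1$-form on $(U_i)_A$. Consider the holonomic $D$-modules on $X$ whose singular support misses all affine combinations of the $\nu_i$. There is a morphism from their $K$-theory to $K(X_A,Z_A)$. If $X$ is proper, its composite with $R\Gamma$ is $R\Gamma_{dR}\otimes_kA$.
\end{theorem}

Only the forms depend on $A$ here. According to \cite[Remark 3.22]{Gr1}, the main step of the construction is not expected to extend to families of modules. Comparison with the case of curves suggests three questions.
\begin{enumerate}
\item[(a)] Can the variety and the $D$-module vary over an arbitrary base?
\item[(b)] Is a condition on the singular support really needed?
\item[(c)] Is there an epsilon connection for such families?
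\end{enumerate}

With the target $K(X_A,Z_A)$ the answer to (a) is negative (Example \ref{ex:target}). It becomes positive when the target is the $K$-theory $K(\D,Z)$ of perfect $D$-modules supported on $Z$. Over a regular base this is the same spectrum as $K(X,Z)$.

Let $B$ be a quasi-compact and quasi-separated scheme, let $X\to B$ be smooth, separated and of finite presentation, and put $\D=\D_{X/B}$. A \emph{collection} $\unu$ consists of quasi-compact opens $U_1,\dots,U_m\subset X$ and relative $1$-forms $\nu_i$ on $U_i$. We put $Z=X\setminus\bigcup U_i$. Suppose that the forms are closed. For $J\subset\{1,\dots,m\}$, a perfect complex $M$ of $\D$-modules has a twist
\[
M^{\unu}_J=M[t_j:j\in J]\otimes e^{\sum_{j\in J}t_j\nu_j}\qquad\text{on }U_J=\bigcap_{j\in J}U_j .
\]
We call $M$ \emph{$\unu$-finite} if all these twists are again perfect over $\D$. We write $K(\D,\unu)$ for the $K$-theory of such complexes.

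\begin{theorem}\label{thm:main}
For every collection $\unu$ of closed forms, the natural map $K(\D,\unu)\to K(\D)$ has a canonical lift
\[
\Ec_{\unu}\colon K(\D,\unu)\longrightarrow K(\D,Z)
\]
with the following properties.
\begin{enumerate}
\item[(a)] It commutes with arbitrary base change, \'etale pull-back and proper direct image. In particular it depends only on an \'etale neighbourhood of $Z$.
\item[(b)] If $\unu$ is a subcollection of $\unu'$, then $\Ec_{\unu'}$ lifts the restriction of $\Ec_{\unu}$ to $\unu'$-finite complexes.
\item[(c)] If $X$ is proper over $B$, there is a commutative diagram of spectra
\[
\xymatrix{K(\D,\unu)\ar[r]^{\Ec_{\unu}}\ar[rd]_{R\Gamma_{dR}}&K(\D,Z)\ar[d]^{R\Gamma_{dR}}\\&K(B).}
\]
\end{enumerate}
\end{theorem}

Suppose that $Z$ is proper over $B$ and is a disjoint union of closed subsets $Z_\alpha$. Taking determinants gives graded line bundles $\varepsilon_{\unu,Z_\alpha}(M)$ on $B$. For proper $X$ they satisfy
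\begin{equation}\label{eq:product}
\det R\Gamma_{dR}(M)\simeq\bigotimes_\alpha\varepsilon_{\unu,Z_\alpha}(M).
\end{equation}

Let $T^*X$ be the relative cotangent bundle and $S\subset T^*X$ a closed conic subset. We call a collection \emph{non-characteristic for $S$} if, for every $J\neq\emptyset$, the map
\[
t\nu_J\colon U_J\times\Ab^J\to T^*X,\qquad(x,t)\mapsto\textstyle\sum_{j\in J}t_j\nu_j(x),
\]
misses $S$ away from $t=0$. The next result relates Theorem \ref{thm:main} to the earlier theory.

\begin{theorem}\label{thm:symbol}
Let $n$ be the relative dimension of $X$.
\begin{enumerate}
\item[(a)] Let $B$ be Noetherian and let $\unu$ be closed and non-characteristic for $S$. Then every perfect complex with relative singular support in $S$ is $\unu$-finite.
\item[(b)] Let $X$ be projective over a Noetherian scheme $B$, let $b\in B$ have infinite residue field, and assume $\dim S_b\le n$. Over a neighbourhood of $b$ there is a non-characteristic collection of $n$ exact forms with $Z$ finite over the base.
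\item[(c)] Over any base, every non-characteristic collection, closed or not, gives a morphism
$\phi_{\unu}\colon K(T^*X,S)\to K(X,Z)$. If $\unu$ is closed, then on filtered complexes $M$ with $\gr M$ supported on $S$ we have the \emph{symbol formula}
\[
\Ec_{\unu}(M)\simeq\phi_{\unu}(\gr M)\otimes_{\Oo}\D .
\]
\end{enumerate}
\end{theorem}

Thus \eqref{eq:product} factorises the determinant of cohomology of a holonomic family into contributions from finitely many moving points. Over a field, $\Ec_{\unu}$ agrees on holonomic modules with the factors of Patel and Groechenig (Corollary \ref{cor:compare}). It is also defined for holonomic modules to which their constructions do not apply (Example \ref{ex:wild}). This answers (b). The answer to (c) is the following.

\begin{theorem}\label{thm:crystal}
Over Noetherian $\Qb$-algebras, the morphism $\Ec_{\unu}$ is a crystal in $\unu$. That is, closed collections on the same opens which agree modulo nilpotents have the same finite complexes and canonically homotopic epsilon factors, coherently in composition and base change. In particular the lines $\varepsilon_{\unu,Z_\alpha}(M)$ are crystals in $\unu$, and \eqref{eq:product} is horizontal.
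\end{theorem}

Theorem \ref{thm:main} does not contain Theorem \ref{thm:gr} word for word. We impose a condition on linear rather than affine combinations of the forms, and for forms that are not closed we obtain only $\phi_{\unu}$. One would like to remove both restrictions. Proposition \ref{prop:two} shows that \emph{neither can be removed} in the generality of Theorem \ref{thm:main}, and that Theorem \ref{thm:crystal} fails in characteristic $2$. We do not know whether closedness can be dropped over singular bases of characteristic $0$. Nor do we compare our connection with the one of \cite{BBE}.

For one form the construction is short. The complex $M$ is the cone of the endomorphism $t$ of its twist. If the twist is perfect, additivity trivialises the class of $M$ on $U_1$. Several ideas are borrowed. Deforming by $e^{tf}$ goes back to Witten and Laumon \cite{Lau}, and Abe \cite{Abe} uses iterated deformations of this kind for $\ell$-adic characteristic cycles. On a curve, $t$ is the operator $\nu^{-1}\nabla$ of \cite{BBE}. Gluing along the $U_J$ by projective homotopies is the method of \cite{Gr1}. Closed and linearly independent forms already occur in \cite{Gr2}, a purely local theory for connections on higher local fields, which includes a class of families.

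\medskip
\noindent\textit{Conventions.} We use stable $\infty$-categories, and all functors are derived. $K$-theory is non-connective and $D$-modules are right modules. Open subsets are quasi-compact, and closed subsets have quasi-compact complement. We write $[m]=\{1,\dots,m\}$ and $U_\emptyset=X$.

\section{Relative $D$-modules and their motives}

\subsection{Perfect complexes}

\begin{situation}\label{sit}
Let $X\to B$ be as in the introduction. We denote by $\D$ the enveloping algebra of the Lie algebroid $T=T_{X/B}$. In characteristic $0$ it is the usual sheaf of relative differential operators. We write $\Perf_Z(\D)$ for the perfect complexes supported on $Z$, and $\ind=-\otimes_{\Oo}\D$. For an open $V\subset X$ and a smooth $\Zb$-scheme $Y$ of finite type, $\Perf(\D_V\boxtimes Y)$ denotes the perfect complexes over $\D_V\boxtimes\Oo_Y$.
\end{situation}

The following facts are standard.

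\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The thick subcategory generated by $\ind\Perf_Z(X)$ is $\Perf_Z(\D)$. The sequence $\Perf_Z(\D)\to\Perf(\D)\to\Perf(\D_{X\setminus Z})$ is exact up to direct summands. An \'etale map which is an isomorphism over $Z$ induces an equivalence on $\Perf_Z(\D)$.
\item[(b)] We have $\Perf(\D_V\boxtimes Y)\simeq\Perf(\D_V)\otimes_{\Zb}\Perf(Y)$.
\item[(c)] For a proper morphism $g\colon X'\to X$ of smooth $B$-schemes, the direct image $g_+M=g_*(M\otimes_{\D_{X'}}g^*\D_X)$ preserves perfect complexes. If $Z$ is proper over $B$, the direct image $R\Gamma_{dR}$ to $B$ takes $\Perf_Z(\D)$ to $\Perf(B)$.
\item[(d)] If $B$ is regular Noetherian, then $\ind\colon K(X,Z)\to K(\D,Z)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The forgetful functor from quasi-coherent complexes of $\D$-modules to $\Oo$-modules is conservative, preserves colimits and commutes with \'etale pull-back. Hence its left adjoint $\ind$ takes the compact generators $\Perf_Z(X)$ to compact generators of the complexes supported on $Z$. Perfect complexes are compact by Mayer--Vietoris. So (a) follows from Neeman's localisation theorem \cite{Nee} and excision for $\Oo$-modules \cite{TT}.

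In (b), external products generate both sides and have the same mapping complexes. For (c), we have $g_+\ind E=\ind g_*E$. Moreover $g_*$ preserves perfect complexes with proper support, because $g$ is a local complete intersection morphism. Part (d) is Quillen's theorem on filtered rings \cite[\S6, Theorem 7]{Qui} on affine opens, and follows in general from (a).
\end{proof}

\subsection{Localising motives}

Let $\mot$ be the universal invariant of small $\Zb$-linear stable categories which takes exact sequences to fibre sequences and preserves filtered colimits. It is symmetric monoidal, and $\Map(\one,\mot\Cc)=K(\Cc)$ \cite{CT1,CT2}. Both $K$-theory and Hochschild homology factor through it. We abbreviate $\mot\Perf(Y)$ to $\mot Y$, and similarly for sheaves of rings.

Let $\Ac$ be either $\D$ or $\Oo_X$, and let $\tfib$ denote the total fibre of a cube. Lemma \ref{lem:basic}(a) and its analogue for $\Oo_X$ give Zariski descent and
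\begin{equation}\label{eq:cube}
\mot\Perf_Z(\Ac)\simeq\tfib_{I\subset[m]}\mot\Ac_{U_I}.
\end{equation}
A \emph{lift} of a morphism to $\mot\Ac$ means a factorisation through $\mot\Perf_Z(\Ac)$, including the homotopy.

\subsection{Filtrations}\label{sub:filt}

Let $\Rc=\bigoplus_pF_p\D\,\hbar^p$ be the Rees algebra of the order filtration. A \emph{filtered complex} is a perfect complex of graded $\Rc$-modules. Setting $\hbar=1$ gives its underlying perfect complex. Setting $\hbar=0$ gives $\gr M\in\Perf(T^*X)$. Let $\Fc_S$ be the category of filtered complexes with $\gr M$ supported on $S$.

If $B$ is Noetherian, the singular support of a perfect complex is the union of the supports of the graded modules of good filtrations on its cohomology sheaves. We write $K(\D,S)$ for the $K$-theory of complexes with singular support in $S$. Over a field of characteristic $0$, Patel constructs a morphism $Q_S\colon K(\D,S)\to K(T^*X,S)$ whose composite with $K(\Fc_S)\to K(\D,S)$ is $\gr$; see \cite{Pat} and \cite[Lemma 3.11]{Gr1}. The epsilon factors of \cite{Pat,Gr1} are built from $Q_S$. We use it only for comparison.

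\section{Epsilon factors in families}

\subsection{An Euler class}

For $J\subset\{0,\dots,m\}$ put $\Pb(J)=\Proj\Zb[t_j:j\in J]$. Let $\Delta^J\subset\Pb(J)$ be the affine space $\{\sum t_j=1\}$. Both are empty if $J=\emptyset$. Put $p(J)=\one$ for $J\ne\emptyset$ and $p(\emptyset)=0$. The structure maps give morphisms $p(J)\to\mot\Delta^J$, contravariantly in $J$.

\begin{lemma}\label{lem:rho}
The restriction $\mot\Pb(J)\to\mot\Delta^J$ factors through a natural transformation
$\rho\colon\mot\Pb(J)\to p(J)$, uniquely up to a contractible choice.
\end{lemma}

\begin{proof}
The morphism $p(J)\to\mot\Delta^J$ becomes an equivalence under $\Map(\one,-)$, since $K(\Zb)\simeq K(\Zb[x_1,\dots,x_r])$. By the projective bundle formula each $\mot\Pb(J')$ is a finite sum of copies of $\one$. The spectrum of natural transformations out of the diagram $\mot\Pb(-)$ is a limit of mapping spectra out of its terms. It is therefore the same for the targets $p(-)$ and $\mot\Delta^{(-)}$.
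\end{proof}

For $J\subset[m]$ put $J_+=J\cup\{0\}$, and identify $\Ab^J$ with the chart $t_0=1$ of $\Pb(J_+)$. Its complement is $\Pb(J)$. Put $o(J)=\fib(p(J_+)\to p(J))$. Thus $o(\emptyset)=\one$, and $o(J)=0$ for $J\neq\emptyset$. For an open $V\subset X$ define
\[
\Cc_J(V)=\ker\bigl(\Perf(\Ac_V\boxtimes\Pb(J_+))\to\Perf(\Ac_V\boxtimes\Pb(J))\bigr).
\]

\begin{lemma}\label{lem:extend}
Restriction to $\Ab^J$ identifies $\Cc_J(V)$ with the category of perfect complexes over $\Ac_V[t_j:j\in J]$ which are perfect over $\Ac_V$.
\end{lemma}

\begin{proof}
Let $u\colon\Ab^J\to\Pb(J_+)$ be the inclusion. The section $t_0$ acts invertibly on any $\bar N\in\Cc_J(V)$, so $\bar N\simeq u_*u^*\bar N$. Hence restriction is fully faithful. The $\Ac_V$-module underlying $u^*\bar N$ is the direct image of $\bar N$ along a projective space, and so it is perfect.

Conversely, let $N$ be perfect over $\Ac_V$. The graph of $u$ has a Koszul resolution on $\Ab^J\times\Pb(J_+)$ by sums of the sheaves $\Oo(-r)$. So $u_*N$ is a finite extension of shifts of the perfect complexes $N\boxtimes\Oo(-r)$. It restricts to zero on $\Pb(J)$.
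\end{proof}

Let $\mathsf Q$ be the poset of pairs $J\subset I$ of subsets of $[m]$, with an arrow $(J,I)\to(J',I')$ whenever $J'\subset J$ and $I\subset I'$. Restriction makes $(J,I)\mapsto\Cc_J(U_I)$ a functor on $\mathsf Q$.

\begin{construction}\label{con:euler}
Let $\Mc$ be a stable category with a compatible family of exact functors $F_{J,I}\colon\Mc\to\Cc_J(U_I)$. We construct a lift of $F_{\emptyset,\emptyset}\colon\mot\Mc\to\mot\Ac$.

By Lemmas \ref{lem:basic}(b) and \ref{lem:rho} there are morphisms, natural on $\mathsf Q$,
\begin{equation}\label{eq:euler}
\mot\Mc\to\mot\Cc_J(U_I)\to\mot\Ac_{U_I}\otimes\fib\bigl(\mot\Pb(J_+)\to\mot\Pb(J)\bigr)\xrightarrow{\ \rho\ }\mot\Ac_{U_I}\otimes o(J).
\end{equation}
The poset $\mathsf Q$ is the $m$-th power of the cospan $(\emptyset,\emptyset)\to(\emptyset,*)\leftarrow(*,*)$. The last term of \eqref{eq:euler} vanishes as soon as one coordinate is $(*,*)$. Its limit over $\mathsf Q$ is therefore the total fibre \eqref{eq:cube}. Passing to the limit gives $\mot\Mc\to\mot\Perf_Z(\Ac)$. Its component at $(\emptyset,\emptyset)$ is $F_{\emptyset,\emptyset}$, as required.
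\end{construction}

\subsection{The exponential twist}

Let $\unu$ be closed and $J\subset[m]$. We write $t_J$ for the variables $t_j$ with $j\in J$. On $U_J$ there is an automorphism $\theta_{\unu}$ of $\D[t_J]$ which fixes $\Oo[t_J]$ and acts on vector fields by
\[
\theta_{\unu}(\xi)=\xi+\sum_{j\in J}t_j\nu_j(\xi).
\]
Indeed, $[\theta_{\unu}\xi,\theta_{\unu}\xi']-\theta_{\unu}[\xi,\xi']=\sum_jt_j\,d\nu_j(\xi,\xi')=0$.

\begin{definition}
For $M\in\Perf(\D)$ let $M^{\unu}_J\in\Perf(\D_{U_J}[t_J])$ be the extension of scalars of $M|_{U_J}$ along $\theta_{\unu}\colon\D\to\D[t_J]$. Concretely, it is $M[t_J]$ with $\xi$ acting as $\xi-\sum t_j\nu_j(\xi)$. Let $\Perf^{\unu}(\D)$ be the thick subcategory of those $M$ for which every $M_J^{\unu}$ is perfect over $\D_{U_J}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The homomorphisms $\theta_{\unu}$ are compatible with setting variables equal to zero. By Lemma \ref{lem:extend}, the functors $M\mapsto M^{\unu}_J|_{U_I}$ form a compatible family $\Perf^{\unu}(\D)\to\Cc_J(U_I)$. We define $\Ec_{\unu}$ by Construction \ref{con:euler}, and apply $\Map(\one,-)$ to pass to $K$-theory. Part (c) follows by applying $R\Gamma_{dR}$ to the homotopy contained in the lift. Part (b) follows by projecting the limit over $\mathsf Q$ to the subposet belonging to the smaller collection.

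For (a), the morphism \eqref{eq:euler} is functorial in $\Mc$ and in the cube of categories $I\mapsto\Perf(\D_{U_I})$. So it suffices to see that the three operations commute with restriction to opens and with twisting. This is clear for base change and \'etale pull-back. Let $g\colon X'\to X$ be proper. The automorphism $1\otimes\theta_{\unu}$ of the transfer bimodule $g^*\D_X[t_J]$ is semilinear for $\theta_{g^*\unu}$ on the left and for $\theta_{\unu}$ on the right. It gives compatible equivalences
\[
g_+\bigl(M_J^{g^*\unu}\bigr)\simeq(g_+M)_J^{\unu}.
\]
By Lemma \ref{lem:basic}(c), $g_+$ takes $g^*\unu$-finite complexes to $\unu$-finite ones, and $g_+\Ec_{g^*\unu}\simeq\Ec_{\unu}\,g_+$. The last assertion of (a) follows from the excision statement in Lemma \ref{lem:basic}(a).
\end{proof}

The proof shows that $\Ec_{\unu}$ is a morphism of motives. It therefore also acts on Hochschild homology, which we use in Section \ref{sec:crystal}.

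\begin{example}
Let $X$ be a relative curve, $m=1$, and let $\nu$ be nowhere zero on $U=U_1$. The natural map $M|_U\otimes_{\Oo}\D\to M^\nu_{\{1\}}$ is an equivalence, as one sees on associated graded modules. So every perfect $M$ which is $\Oo$-perfect on $U$ is $\nu$-finite. No further condition is imposed along $Z$. After applying $\otimes_{\D}\Oo$, the endomorphism $t$ becomes the action of the vector field $\nu^{-1}$ on $M|_U$.
\end{example}

\begin{example}\label{ex:wild}
Let $M$ be the right $\D$-module on $\Ab^2_k$ attached to the connection $\Oo[x^{-1}]e^{y/x}$. It is holonomic, and its singular support contains $dx$ along the whole line $x=0$. But $M$ is cyclic over the subring generated by $\Oo$ and $\partial_y$, because $\partial_y^re^{y/x}=x^{-r}e^{y/x}$. In the twist by $dx$ we have $wt^{r+1}=(w\partial_x)t^r-(wt^r)\partial_x$ for $w\in M$. So the twist is cyclic over $\D$, and hence perfect. Theorem \ref{thm:main} applies to $dx$ with $Z=\emptyset$, whereas Theorem \ref{thm:gr} requires $Z\supset\{x=0\}$ for this form.
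\end{example}

\subsection{Epsilon factors supported on finitely many points}

\begin{proof}[Proof of Theorem \ref{thm:symbol}(a)]
The complex $M_J^{\unu}$ has finite Tor-amplitude over $\D[t_J]$, and hence over $\D$. Since $\D$ is Noetherian on affine opens, it suffices to show that its cohomology is coherent over $\D$. Twisting is exact, so let $M$ be a coherent module with a good filtration and singular support in $S$.

Filter $M[t_J]$ by giving each $t_j$ degree $1$. The associated graded $(\gr M)[t_J]$ is finitely generated over $(\Sym T)[t_J]$. The symbol of $\xi$ acts on it by $\xi-\sum t_j\nu_j(\xi)$. The quotient by these elements is supported on
\[
\{(s,t)\in S\times\Ab^J: s=\textstyle\sum t_j\nu_j\}.
\]
By hypothesis this set is contained in $\{s=0,\ t=0\}$, so the quotient is coherent over $\Oo$. By the graded Nakayama lemma, $(\gr M)[t_J]$ is finitely generated over $\Sym T$ for the twisted action. Hence $M^{\unu}_J$ is coherent.
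\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbol}(b)]
Shrink $B$, embed $X$ in a projective space, and choose linear forms $s_0,\dots,s_n$ which are general on the fibre $X_b$. For $1\le r\le n$ put $\nu_r=d(s_r/s_{r-1})$. Let $U_r\subset\{s_{r-1}\neq0\}$ be the set of points at which no non-trivial linear combination of the $r$ forms
\begin{equation}\label{eq:forms}
d(s_j/s_{r-1}),\qquad 0\le j\le r,\quad j\neq r-1,
\end{equation}
lies in $S$. It is open, since $S$ is closed and conic and $\Pb^{r-1}$ is proper.

Let $J$ have largest element $r$. The form $d(s_j/s_{j-1})$ involves $ds_j$ with an invertible coefficient, and involves no $ds_i$ with $i>j$. So on $U_J$ a non-trivial combination of the $\nu_j$, $j\in J$, is a non-trivial combination of the forms \eqref{eq:forms}. Thus $\unu$ is non-characteristic.

Since $Z$ is proper over $B$, it remains to show that $Z_b$ is finite. The locus $s_0=\dots=s_{n-1}=0$ in $X_b$ is finite. For any other $x\in Z_b$ there are $r\le n$ and $\lambda\in\Pb^{r-1}$ with
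\[
s_0(x)=\dots=s_{r-2}(x)=0,\qquad s_{r-1}(x)\ne0,\qquad\textstyle\sum_j\lambda_j\,d(s_j/s_{r-1})(x)\in S_b .
\]
Let $P$ be the space of all tuples $(s_j)$. These conditions define a subset $\Sigma_r\subset P\times X_b\times\Pb^{r-1}$. For fixed $s_{r-1}$ and $x$, the $1$-jets of the functions $s_j/s_{r-1}$ at $x$ can be prescribed freely. As $S_b$ has codimension at least $n$ in $T^*X_b$, the subset $\Sigma_r$ has codimension at least $(r-1)+n$. So $\dim\Sigma_r\le\dim P$, and the general fibre of $\Sigma_r\to P$ is finite.
\end{proof}

\subsection{Comparison with the symbol}

Let $\unu$ be non-characteristic for $S$, but not necessarily closed. For $E\in\Perf_S(T^*X)$ the complex $(t\nu_J)^*E$ is supported on $t=0$. It extends by zero to an object of $\Cc_J(U_J)$, where now $\Ac=\Oo_X$. Construction \ref{con:euler} gives a lift
\[
\phi_{\unu}\colon\mot\Perf_S(T^*X)\to\mot\Perf_Z(X)
\]
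of the pull-back along the zero section.

\begin{proof}[Proof of Theorem \ref{thm:symbol}(c)]
Let $\unu$ be closed, $J\subset I$ and $V=U_I$. Give $\D_V$ degree $0$ and the variables $t_0,t_J$ degree $1$. For $c\in\{0,1\}$ there is a homomorphism of graded rings
\[
\alpha_c\colon\Rc_V\to\D_V[t_0,t_J],\qquad\hbar\mapsto ct_0,\qquad\hbar\xi\mapsto ct_0\xi+\textstyle\sum_{j\in J}t_j\nu_j(\xi),
\]
which is the identity on $\Oo_V$. It induces a functor $\alpha_c\colon\Fc(V)\to\Perf(\D_V\boxtimes\Pb(J_+))$, where $\Fc(V)$ is the category of all filtered complexes on $V$.

On $\Ab^J$ we have $\alpha_1M=M^{\unu}_J$ and $\alpha_0M=\ind(t\nu_J)^*\gr M$. On $\Pb(J)$ the two functors restrict to the same functor $\alpha$, which kills $\Fc_S$. So every object of $\Fc_S$ is $\unu$-finite, by Lemma \ref{lem:extend}. Furthermore $\Ec_{\unu}$ and $\ind\circ\phi_{\unu}\circ\gr$ are obtained from one and the same morphism
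\[
\mot\Fc_S\to\fib\bigl(\mot\Fc(V)\xrightarrow{\ \alpha\ }\mot(\D_V\boxtimes\Pb(J))\bigr)
\]
by applying $\alpha_1$ and $\alpha_0$ respectively, and then $\rho$. It suffices to identify $\mot\alpha_0$ with $\mot\alpha_1$, as morphisms over $\mot(\D_V\boxtimes\Pb(J))$ and naturally on $\mathsf Q$.

The algebra $\Rc_V$ is non-negatively graded, with $\Oo_V$ in degree $0$. Hence the subcategories $\Perf(V)\otimes\Rc_V(q)$, $q\in\Zb$, form a semiorthogonal decomposition of $\Fc(V)$. So induction from graded perfect $\Oo_V$-modules to $\Fc(V)$ is an equivalence on motives. After composing with this induction, $\alpha_0$ and $\alpha_1$ coincide, since they agree on $\Oo_V$.
\end{proof}

\begin{rmk}\label{rmk:regular}
Let $B$ be regular. Then $K(U_I)\simeq K(U_I\times\Delta^J)$ for $J\ne\emptyset$, and $\rho$ induces restriction to $\Delta^J$. On $\Delta^{J_+}$, the extension of $(t\nu_J)^*\gr M$ is the pull-back of $\gr M$ along the affine simplex with vertices $0$ and $\nu_j$. So $\phi_{\unu}(\gr M)$ is glued from the linear homotopies of \cite[\S3.1]{Gr1}. For $m=1$ it is Patel's factor, up to the shift in his normalisation.
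\end{rmk}

\begin{corollary}\label{cor:compare}
Let $X$ be a smooth variety over a field $k$ of characteristic $0$, let $\dim S\le n$, and let $A$ be any commutative $k$-algebra. Let $\unu$ be a collection on $X_A$ which is non-characteristic for $S_A$. The morphism
\[
\phi_{\unu}\circ(Q_S\otimes_kA)\colon K(\D,S)\to K(X_A,Z_A)
\]
satisfies the conclusion of Theorem \ref{thm:gr}. If $\unu$ is closed, its composite with $\ind$ is homotopic to $\Ec_{\unu}(-\otimes_kA)$.
\end{corollary}

\begin{proof}
Holonomic modules have finite length. By the theorem of the heart \cite{Bar,AGH} and d\'evissage,
$K(\D,S)=\bigoplus_LK(\End L)$, where $L$ runs over the simple modules with singular support in $S$. The algebra $\End L$ is finite-dimensional, so $L$ has a good filtration stable under it. These filtrations define a section of $K(\Fc_S)\to K(\D,S)$. It therefore suffices to prove both assertions on $K(\Fc_S)$, where $Q_S$ becomes $\gr$.

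The second assertion is then the symbol formula. For the first, the case $J=I=\emptyset$ of the preceding proof identifies $M$ with $\ind 0^*\gr M$ in $K(\D)$, where $0$ is the zero section. Now apply $R\Gamma_{dR}$, and use that $\phi_{\unu}$ lifts $0^*$.
\end{proof}

\begin{example}\label{ex:curve}
Let $X$ be a relative curve, $m=1$, and $\nu$ nowhere zero on $U$. Let $E$ be a line bundle on the zero section. On $U\times\Pb^1$, the complex entering $\phi_\nu(E)$ is $t_1\nu\colon E\otimes T(-1)\to E$. It is the tensor product of the isomorphism $\nu\colon E\otimes T\simeq E$ with a fixed complex on $\Pb^1_{\Zb}$. Hence $\phi_\nu(E)$ is the point $[E]-[E\otimes T]$, trivialised over $U$ by $\nu$, up to a universal sign in $K_1(\Zb)$.
\end{example}

\section{The epsilon connection}\label{sec:crystal}

\begin{situation}
Fix $X$ and $U_1,\dots,U_m$ over a Noetherian $\Qb$-algebra $A_0$. Let $\bar{\mathsf P}$ be the category of pairs $(A,\unu)$, where $A$ is a Noetherian $A_0$-algebra and $\unu$ is a closed collection on the $(U_i)_A$. A morphism $(A,\unu)\to(A',\unu')$ is a homomorphism $A\to A'$ such that $\unu$ and $\unu'$ agree over $A'_{\red}$. Let $\mathsf P\subset\bar{\mathsf P}$ consist of the morphisms for which they agree over $A'$. We abbreviate $\Mc=\Perf^{\unu}(\D_{X_A/A})$.
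\end{situation}

\begin{lemma}
The category $\Mc$ depends only on the restriction of $\unu$ to $A_{\red}$. It is thus a functor on $\bar{\mathsf P}$.
\end{lemma}

\begin{proof}
Let $N=M_J^{\unu}$, and suppose that $N_0=N\otimes_AA_{\red}$ is perfect over $\D\otimes_AA_{\red}$. Let $\mathfrak n$ be the nilradical. Then $N$ is a finite extension of the complexes $N_0\otimes_{A_{\red}}\mathfrak n^i/\mathfrak n^{i+1}$, which have coherent cohomology. Since $N$ has finite Tor-amplitude, it is perfect over $\D$. The converse is clear.
\end{proof}

The precise form of Theorem \ref{thm:crystal} is this: \emph{the lifts $\Ec_{\unu}$ on $K$-theory, which are natural on $\mathsf P$, extend canonically to lifts which are natural on $\bar{\mathsf P}$.} We first prove the corresponding statement for Hochschild homology $HH$, taken over $\Qb$ and with its circle action.

Let $V\subset U_J$ be an affine open and $D=\Gamma(V_A,\D)$. Let $C$ be the cyclic module $q\mapsto D^{\otimes(q+1)}$, which computes $HH(D)$. A closed form $\eta$ defines a derivation $\vartheta_\eta$ of $D$ which kills functions and sends $\xi$ to $\eta(\xi)$. These derivations commute with each other and act on $C$.

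\begin{lemma}\label{lem:nilpotent}
The action of $\vartheta_\eta$ on each group $HH_i(D)$ is nilpotent.
\end{lemma}

\begin{proof}
The Postnikov filtration of $HH(A)$ induces a filtration of $HH(D)$ with graded pieces $HH(D/A)\otimes_AHH_a(A)[a]$. It is preserved by $\vartheta_\eta$ and is finite on each homotopy group. So it suffices to treat $HH(D/A)\otimes_AP$ for an $A$-module $P$.

We follow Brylinski \cite{Bry}, and filter by total order. The first page of the spectral sequence is $\Omega^\bullet_{T^*V_A/A}\otimes_AP$ with the Poisson differential. The symplectic star operator identifies this with the de Rham complex. It takes $q$-forms of weight $w$ to forms of weight $w+n-q$. Contraction with the Euler vector field shows that the de Rham complex is acyclic in non-zero weights. So the second page lies in orders $w=q-n\le n$, and every class is represented by a cycle of order at most $n$. As $\vartheta_\eta$ lowers the order, $\vartheta_\eta^{n+1}$ acts by zero.
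\end{proof}

For a vector space $W$ and $L\subset J$, let $W\langle J,L\rangle$ be the space of series $\sum_{d\le d_0}w_d$ with $w_d\in W\otimes\Qb[t_J,t_L^{-1}]_d$. Here the subscript $d$ denotes total degree, and $d_0$ is arbitrary. Note that $W\langle J,\emptyset\rangle=W[t_J]$. If $L\not\subset J$ put $W\langle J,L\rangle=0$. This construction is exact in $W$, covariant in $L$ and contravariant in $J$. Multiplication of series gives a map $HH(D\langle J,L\rangle)\to C\langle J,L\rangle$. Put
\[
E_J=\tfib_{L\subset[m]}C\langle J,L\rangle .
\]
In each degree this is $C$ tensored with the \v Cech complex for local cohomology at the origin of $\Ab^J$. Hence
\begin{equation}\label{eq:piE}
\pi_iE_J=\prod_{\beta\in\Zb_{<0}^J}HH_{i+|J|}(D)\,t^\beta .
\end{equation}
In particular, taking the part of degree zero defines a map $E_J\to C\otimes o(J)$, which is the identity for $J=\emptyset$.

\begin{lemma}\label{lem:factor}
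For $L\neq\emptyset$, extension of scalars along $\theta_{\unu}\colon D\to D\langle J,L\rangle$ kills $\Mc$. Thus $\theta_{\unu}$ induces a morphism $e\colon HH(\Mc)\to E_J$. Its composite with $E_J\to C\otimes o(J)$ is the morphism induced by \eqref{eq:euler}, naturally in $J$, in $V$ and on $\mathsf P$.
\end{lemma}

\begin{proof}
Let $L\subset J$ be non-empty and $l\in L$. The part of $\Qb[t_J,t_L^{-1}]$ of degree $\le0$ is the coordinate ring of a chart of $\Pb(J_+)_{\Qb}$. The part of degree $0$ is the coordinate ring of the corresponding chart of $\Pb(J)_{\Qb}$. So an object of $\Cc_J(V_A)$ gives a perfect complex over $D\langle J,L\rangle^{\le0}$ which vanishes modulo $t_l^{-1}$. This ring is complete with respect to the central element $t_l^{-1}$, so the complex is zero. This proves the first assertion.

We have $C\otimes R\Gamma(\Pb(J_+),\Oo)=C=C\langle J,\emptyset\rangle^{\le0}$. The vanishing just proved therefore gives a morphism
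\[
HH(\Cc_J(V_A))\to\tfib_LC\langle J,L\rangle^{\le0}.
\]
By \eqref{eq:piE} the inclusion of the target into $E_J$ is an equivalence, and under it we recover $e$. The part of degree zero is the composite
\begin{align*}
HH(\Cc_J(V_A))&\to C\otimes\fib\bigl(HH(\Pb(J_+))\to HH(\Pb(J))\bigr)\\
&\to C\otimes\fib\bigl(R\Gamma(\Pb(J_+),\Oo)\to R\Gamma(\Pb(J),\Oo)\bigr),
\end{align*}
with rational coefficients. It remains to identify the natural maps $HH(\Pb(J'))\to R\Gamma(\Pb(J'),\Oo)$ with $HH(\rho)$. Source and target are concentrated in degree $0$, so this is a condition on homology. The classes of the sheaves $\Oo(d)$ span the source, and both maps send them to $1$.
\end{proof}

The operator
\[
\Theta=\sum_{j\in J}t_j\frac{\partial}{\partial t_j}-\sum_{j\in J}t_j\vartheta_{\nu_j}
\]
is a derivation of $D\langle J,L\rangle$ which kills $\theta_{\unu}(D)$. It also acts on $C\langle J,L\rangle$ and on $E_J$. Let $E_J^\Theta$ be the fibre of $\Theta\colon E_J\to E_J$.

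\begin{lemma}\label{lem:invariants}
\begin{enumerate}
\item[(a)] The objects $E_J^\Theta$ are functorial on $\bar{\mathsf P}$, and $e$ lifts to a morphism $HH(\Mc)\to E_J^\Theta$ which is natural on $\bar{\mathsf P}$.
\item[(b)] If $J\neq\emptyset$, then $E_J^\Theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\unu'-\unu=\underline\eta$ vanish over $A_{\red}$. The series $\exp(\sum t_j\vartheta_{\eta_j})$ is a finite sum on $D$ and on each $D^{\otimes(q+1)}$. It defines automorphisms of $D\langle J,L\rangle$ and $C\langle J,L\rangle$. They carry $\theta_{\unu}$ to $\theta_{\unu'}$, and conjugate $\Theta$ for $\unu$ into $\Theta$ for $\unu'$. They compose strictly, and are the identity for $J=\emptyset$. So the rings $R=D\langle J,L\rangle$, the maps $\theta_{\unu}\colon D\to R$, the cyclic modules and the operators $\Theta$ form a strict diagram on $\bar{\mathsf P}$.

Let $\epsilon^2=0$. The two ring maps $1$ and $1+\epsilon\Theta$ from $R$ to $R[\epsilon]$ agree on $\theta_{\unu}(D)$. So $HH(\Mc)$ maps to the equaliser of $HH(R)\rightrightarrows HH(R[\epsilon])$. For $L\neq\emptyset$ this map is canonically null, since $\Mc$ maps to the zero subcategories of $\Perf(R)$ and $\Perf(R[\epsilon])$. Now pass to $C\langle J,L\rangle\rightrightarrows C\langle J,L\rangle[\epsilon]$, take the coefficient of $\epsilon$, and form the total fibre over $L$. This gives the required lift.

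(b) On the group \eqref{eq:piE}, the Euler operator $\deg=\sum t_j\partial/\partial t_j$ is invertible, because all degrees are negative. The $\vartheta_{\nu_j}$ commute with each other, with the $t_i$ and with $\deg$. They are nilpotent by Lemma \ref{lem:nilpotent}. Hence $\deg^{-1}\sum t_j\vartheta_{\nu_j}$ is nilpotent, and $\Theta$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
Consider diagrams indexed by the pairs $(J,V)$. There is no arrow from a pair with $J=\emptyset$ to one with $J\ne\emptyset$. By Lemma \ref{lem:invariants}(b), the diagram $E^\Theta_J$ is thus the left Kan extension of its restriction to $J=\emptyset$. So the projection $E_\emptyset^\Theta\to C$ extends uniquely to a natural transformation $E_J^\Theta\to C\otimes o(J)$. The composite
\[
HH(\Mc)\to E_J^\Theta\to C\otimes o(J)
\]
is natural on $\bar{\mathsf P}$. Over $\mathsf P$ the second arrow factors through $E_J$, by the same uniqueness. So by Lemma \ref{lem:factor} the composite is, over $\mathsf P$, the morphism induced by \eqref{eq:euler}. Take the limit over the affine opens $V\subset U_I$, then over $\mathsf Q$, and then take homotopy fixed points for the circle. We obtain an extension $\bar\Ec$ to $\bar{\mathsf P}$ of the lift $HC^-(\Ec_{\unu})$ on negative cyclic homology.

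Goodwillie's theorem \cite{Goo} says that the fibre of $K\to HC^-$ is invariant under nilpotent extensions of associative $\Qb$-algebras; see also \cite{LT}. By Zariski descent and localisation, the square
\[
\xymatrix{K(\D_A,Z)\ar[r]\ar[d]&HC^-(\D_A,Z)\ar[d]\\K(\D_{A_{\red}},Z)\ar[r]&HC^-(\D_{A_{\red}},Z)}
\]
is cartesian. So is the corresponding square without supports.

Reduction $(A,\unu)\mapsto(A_{\red},\unu_{\red})$ is a functor $\bar{\mathsf P}\to\mathsf P$. We map $K(\Mc)$ to the lower left corner by reduction followed by $\Ec_{\unu_{\red}}$. We map it to the upper right corner by the trace followed by $\bar\Ec$. These two lifts are identified in the lower right corner, because $\bar\Ec$ extends $HC^-(\Ec_{\unu})$. They define a lift to $K(\D_A,Z)$ which is natural on $\bar{\mathsf P}$ and restricts to $\Ec_{\unu}$ on $\mathsf P$.

Finally, $K(\D_A,Z)$ is the direct sum of the $K(\D_A,Z_\alpha)$, so each local line is a crystal. The homotopies are homotopies of lifts of $K(\Mc)\to K(\D_A)$, a morphism which does not involve $\unu$. Hence \eqref{eq:product} is horizontal.
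\end{proof}

\section{The hypotheses}

\subsection{The target and the finiteness condition}

\begin{example}\label{ex:target}
Let $A=k[\epsilon]$ with $\epsilon^2=0$. Let $X=\Ab^1_A$, $Z=\{x=0\}$, $\nu=dx$, and let $S$ be the cotangent fibre over $Z$. For $c\in\{0,\epsilon\}$, the filtered module $M_c=\D/(x-c)\D$ has $\phi_\nu(\gr M_c)=[\Oo/(x-c)]$. These two classes in $K_0(X,Z)$ differ by the boundary of $1-\epsilon/x\in K_1(A[x^{\pm1}])$. The boundary is non-zero, since $1-\epsilon/x$ is not a unit of $A[x]$. On the other hand
\begin{equation}\label{eq:translate}
(1+\epsilon\partial)(x-\epsilon)=x(1+\epsilon\partial),
\end{equation}
so left multiplication by $1+\epsilon\partial$ is an isomorphism $M_\epsilon\simeq M_0$. Thus no morphism $K(\D,S)\to K(X,Z)$ sends every filtered $M$ to $\phi_\nu(\gr M)$. This bears out the expectation of \cite[Remark 3.22]{Gr1}, and forces our change of target.

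By Example \ref{ex:curve}, the forms $dx$ and $(1-\epsilon/x)dx$ also give different classes in $K_0(X,Z)$ for a line bundle on the zero section. Yet all their affine combinations are nowhere zero on $X\setminus Z$. So over a non-reduced ring an affine homotopy does not by itself identify symbols.
\end{example}

\begin{example}
Finiteness cannot be tested on fibres. Over $k[b]$ take $X=\Ab^1$, $M=\D/(1-b\partial)\D$ and $\nu=x\,dx$ on $\Gm$. The fibre of $M$ is a line bundle with connection for $b\neq0$, and is zero for $b=0$. Every fibre is $\nu$-finite. The local epsilon line at the origin has degree $\pm1$ for $b\ne0$ and degree $0$ for $b=0$. No graded line bundle on the base has these fibres.
\end{example}

\subsection{The conditions on the forms}

\begin{proposition}\label{prop:two}
Let $B$ range over Noetherian $\Fb_2$-schemes. Consider systems of lifts $K(\D,S)\to K(\D,Z)$ which are functorial under base change and isomorphisms, and which satisfy the symbol formula, functorially, when $B$ is regular.
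\begin{enumerate}
\item[(a)] No such system exists for all non-characteristic collections, closed or not.
\item[(b)] No such system, compatible with subcollections, exists for all closed collections whose affine combinations miss $S$.
\item[(c)] The lifts $\Ec_{\unu}$ have no crystal structure compatible with automorphisms of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
In characteristic $2$ the involution $\sigma(x)=1/x$ of $\Pb^1$ preserves $\mu=dx/x$. Let $R$ be a Noetherian $\Fb_2$-algebra with trivial Picard group, and $a\in R^\times$. Apply a system of lifts to the $\D$-module $\omega=\omega_{\Pb^1}$ and the form $a\mu$ on $\Gm$. We obtain two lines $\varepsilon_0$ and $\varepsilon_\infty$, an isomorphism between them induced by $\sigma$, and the product formula. Together they give an isomorphism
\[
\varepsilon_0^{\otimes2}\simeq\det R\Gamma_{dR}(\Pb^1_{\Fb_2},\omega)\otimes_{\Fb_2}R .
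\]
It determines a class $\gamma(a)\in R^\times/(R^\times)^2$, which is compatible with base change.

We claim that $\gamma(a)=a$. It suffices to treat the regular ring $R=\Fb_2[a^{\pm1}]$, where the symbol formula applies. By Example \ref{ex:curve}, the lift is $[\omega]-[\Oo]$, trivialised on $\Gm$ by the isomorphism $a\mu\colon\Oo\simeq\omega(0+\infty)$. The two lines are therefore inverse to $\omega(0)/\omega$ and $\omega(\infty)/\omega$. The residue trivialises both, compatibly with $\sigma$ and independently of $a$. The product formula depends on $a$ only through the determinant of $a\mu$ on $R\Gamma(\Pb^1,\Oo)$. This contributes the factor $a^{\pm\chi(\Oo)}=a^{\pm1}$, and the claim follows.

In $\Fb_2[\epsilon]$ the unit $1+\epsilon$ is not a square, so $\gamma(1+\epsilon)\neq\gamma(1)$. A crystal structure as in (c) would identify the lifts for $\mu$ and $(1+\epsilon)\mu$, compatibly with $\sigma$. A system as in (b) would do the same, since all affine combinations of these two forms are nowhere zero on $\Gm$. This proves (b) and (c).

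For (a) let $X=\Pb^1\times\Pb^1$ over $R$, with coordinates $x,y$. Let $i_a\colon\Pb^1\to X$ be the curve $y=a$, and $S$ its conormal bundle. Take
\[
U_1=\Gm\times\Gm,\quad\nu_1=y\mu,\qquad U_2=X\setminus\{y=a\},\quad\nu_2=0 .
\]
This collection is non-characteristic for $S$ and invariant under $\sigma$, and $Z$ consists of the points $(0,a)$ and $(\infty,a)$. Let $M_a=i_{a+}\omega=\omega\boxtimes\D/(y-a)\D$. Its de Rham cohomology is that of $\omega$. So a system as in (a) gives a class $\gamma'(a)$, defined in the same way as $\gamma(a)$.

The symbol of $M_a$ is the pull-back of $\omega$ to $S$. Its pull-back along $t\nu_1$ is $i_{a*}$ of the complex used above for the form $i_a^*\nu_1=a\mu$, and it vanishes on $U_2$. Rescaling $y$ makes the filtered family $M_a$ constant, so the identification of $\det R\Gamma_{dR}(M_a)$ with the determinant of cohomology of the symbol does not depend on $a$. The same computation now gives $\gamma'(a)=a$.

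Over $\Fb_2[\epsilon]$, however, the values $a=1$ and $a=1+\epsilon$ give the same set $S$ and the same collection. By \eqref{eq:translate}, applied to the coordinate $y-1$, the operator $1+\epsilon\partial_y$ gives an isomorphism $M_{1+\epsilon}\simeq M_1$. It commutes with $\sigma$. It induces the identity on de Rham cohomology, since $(1+\epsilon\partial_y)\cdot1=1$. Hence $\gamma'(1+\epsilon)=\gamma'(1)$, a contradiction.
\end{proof}

The obstruction disappears once $2$ is invertible. So Proposition \ref{prop:two} leaves open whether forms that are not closed admit epsilon factors for all families in characteristic $0$. It does show that no construction valid over $\Zb$ can provide them.

\appendix
\section{Notation}

\begin{tabular}{p{2.3cm}p{11.5cm}}
$\unu$, $U_J$, $Z$ & a collection, the intersections of its opens, and the complement of their union\\
$M^{\unu}_J$ & the twist of $M$ by $e^{\sum_{j\in J}t_j\nu_j}$\\
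$K(\D,\unu)$ & $K$-theory of $\unu$-finite complexes\\
$K(\D,Z)$ & $K$-theory of perfect complexes of $\D$-modules supported on $Z$\\
$K(\D,S)$ & $K$-theory of perfect complexes with singular support in $S$\\
$\mot$ & the universal localising invariant\\
$\Ec_{\unu}$, $\phi_{\unu}$ & the epsilon factor, and its analogue for symbols\\
$\varepsilon_{\unu,Z_\alpha}$ & the local epsilon line
\end{tabular}

\begin{thebibliography}{BBE}
\bibitem[Abe]{Abe} T.~Abe, \emph{Ramification theory from homotopical point of view, I}, arXiv:2206.02401.
\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).
\bibitem[Bar]{Bar} C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. 151 (2015).
\bibitem[BBE]{BBE} A.~Beilinson, S.~Bloch and H.~Esnault, \emph{$\epsilon$-factors for Gauss--Manin determinants}, Mosc. Math. J. 2 (2002).
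\bibitem[Bry]{Bry} J.-L.~Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. 28 (1988).
\bibitem[CT1]{CT1} D.-C.~Cisinski and G.~Tabuada, \emph{Non-connective $K$-theory via universal invariants}, Compos. Math. 147 (2011).
\bibitem[CT2]{CT2} D.-C.~Cisinski and G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, J. K-Theory 9 (2012).
\bibitem[Goo]{Goo} T.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).
\bibitem[Gr1]{Gr1} M.~Groechenig, \emph{Higher de Rham epsilon factors}, arXiv:1807.03190.
\bibitem[Gr2]{Gr2} M.~Groechenig, \emph{De Rham epsilon factors for flat connections on higher local fields}, arXiv:1807.07888.
\bibitem[LT]{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).
\bibitem[Lau]{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
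\bibitem[Nee]{Nee} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).
\bibitem[Pat]{Pat} D.~Patel, \emph{De Rham $\mathcal E$-factors}, Invent. Math. 190 (2012).
\bibitem[Qui]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341 (1973).
\bibitem[TT]{TT} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser (1990).
\end{thebibliography}

\end{document}
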